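\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Support curves and dicritical points]{On support curves and dicritical points of Levi-flat hypervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Lebl and Mernik asserts the equivalence of four properties of a point on a real-analytic Levi-flat hypersurface: being Segre-degenerate, having a support curve, having support curves on two sides, and being dicritical. We show that the theorem is false as stated. A Segre-degenerate point may have no support curve, or may have support curves on one side only. We give a short proof of all the implications that are true, including the theorem of Pinchuk, Shafikov, and Sukhov that Segre-degenerate points are dicritical. We also prove the full equivalence when the Levi foliation extends to a singular holomorphic foliation.
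\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Near a nonsingular point, a real-analytic Levi-flat hypersurface is the set $\Im h=0$ for a holomorphic coordinate function $h$. By the open mapping theorem, no holomorphic curve meets such a set in an isolated point. At a singular point this can happen. With complex coordinates $(x,y)$ on $\C^2$, the cone $\Im(y\bar x)=0$ is the union of the lines $y=tx$ for $t\in\R\cup\{\infty\}$. A nonreal $t$ gives a line that touches the cone only at the origin, and the sign of $\Im t$ decides on which side the line lies.

Now bend the lines into the parabolas
\[
y=tx+x^2/t .
\]
Those with real $t$ again sweep out a Levi-flat hypersurface, and they all contain the origin. But the parabolas with parameters $t$ and $\tau$ meet a second time, at $x=t\tau$, and this point tends to the origin with $t$. So a nonreal $\tau$ no longer gives a curve that touches the hypersurface only at the origin. We will see that no other curve does so either.

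Let $H$ be a real-analytic Levi-flat hypersurface in an open subset of $\C^n$, $n\ge2$, whose germ at $p$ is irreducible of dimension $2n-1$. A \emph{support curve} is a holomorphic curve that, near $p$, has only the point $p$ in common with $H$. We compare the following conditions, which are defined in Section~\ref{section:prelim}:
\begin{enumerate}
\item $p$ is a Segre-degenerate point of $H$;
\item $H$ is curve-supported at $p$;
\item $H$ is curve-supported from two sides at $p$;
\item $p$ is a dicritical singularity of $H$.
\end{enumerate}

Segre varieties were brought to singular Levi-flat hypersurfaces by Burns--Gong~\cite{BG}. The extension of the Levi foliation to the ambient space was studied by Brunella~\cite{Br}, Cerveau--Lins Neto~\cite{CL}, Lebl~\cite{L2}, and Shafikov--Sukhov~\cite{SS}. Pinchuk--Shafikov--Sukhov~\cite{PSS} proved that (1) and (4) are equivalent. The main theorem of Lebl--Mernik \cite[Theorem~1.1]{LM} states that all four conditions are equivalent.

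That statement cannot be proved at full strength, because it is false. The following is true.

\begin{thm}\label{thm:main}
For every $H$ and $p$ as above,
\[
(3)\Longrightarrow(2)\Longrightarrow(1)\Longleftrightarrow(4).
\]
If the Levi foliation extends to a singular holomorphic foliation near $p$, then all four conditions are equivalent.
\end{thm}

No further implication holds in general.

\begin{prop}\label{prop:examples}
Let $x,y$ be the first two coordinates of $\C^n$, $n\geq2$, and let $H_j=\{\rho_j=0\}$, where
\begin{align*}
\rho_1&=\abs{x}^4(\Im x)^2+\Im(y\bar x)\,\Im(y\bar x^2),\\
\rho_2&=\bigl(\Im(y\bar x)\bigr)^2+\abs{x}^2\,(\Im x)\,\Im(y\bar x^2).
\end{align*}
Both $H_1$ and $H_2$ are Levi-flat hypersurfaces that are irreducible and Segre-degenerate at $0$. At that point, $H_1$ is not curve-supported, and $H_2$ is curve-supported but not from two sides.
\end{prop}

The difficult general implication is $(1)\Rightarrow(4)$. The proof in \cite{PSS}, repeated for higher codimension in \cite{PSS2}, follows the irreducible components of all Segre varieties as they vary. It confines the boundary of the set where they miss $p$ to a proper subvariety, and then applies the Remmert--Stein theorem. We instead take the Segre varieties along one arc and keep one irreducible factor $F(z,t)$ of their equation. At a nondicritical point, $F$ turns out to be a Weierstrass polynomial in $t$, up to a unit. A resultant then rules out (1), and Hurwitz's theorem rules out (2). The argument is the same in every dimension.

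Several ideas are borrowed. One-parameter families of Segre varieties were used in \cite{SS} at points already assumed to be Segre-nondegenerate, and the structure of the complexification behind Lemma~\ref{lemma:family} is described in \cite{Br}. The use of one curve through $p$ to force other varieties through $p$, in Section~\ref{section:two}, is adapted from \cite[Lemma~3.3]{LM}. Our examples are pullbacks of the cone in \cite[Section~4]{L1} that contains the planes $z_1+z_2t+z_3t^2=0$, $t\in\R$. That cone is a homogeneous relative of Brunella's example~\cite{Br}.

Section~\ref{section:prelim} collects definitions and standard facts. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{section:dicritical} and~\ref{section:two}. Section~\ref{section:examples} proves Proposition~\ref{prop:examples}; of the earlier results it needs only the elementary Lemma~\ref{lemma:hurwitz}.

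\section{Preliminaries} \label{section:prelim}

We take $p=0$. A \emph{curve} is a nonconstant holomorphic germ $\varphi\colon(\C,0)\to(\C^n,0)$. Every branch of a one-dimensional complex variety through $0$ has such a parametrization.

We use the basic local theory of complex varieties as in \cite{Ch}. In particular, an irreducible variety satisfies the identity principle and stays connected when a proper subvariety is removed. An irreducible germ at $0$ of positive dimension contains a curve that meets a given proper subgerm at most at $0$.

We also use three facts from semianalytic geometry \cite{Lo,BM}. A relatively compact semianalytic set has finitely many connected components. The regular points of a given dimension of a real-analytic set form a semianalytic set. Finally, if $0$ is in the closure of a semianalytic set $E$, then there is a real-analytic germ $\gamma\colon(\R,0)\to(\C^n,0)$ with $\gamma(t)\in E$ for $t>0$ (curve selection).

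\subsection{Complexification and Segre varieties}

The ideal of the germ of $H$ at $0$ is generated by a real-valued function $\rho(z,\bar z)$ that is irreducible as a complex power series in $2n$ variables; see \cite{BG} or \cite[Lemma~2.1]{PSS}. Fix a small polydisc $\Delta$ centered at $0$ such that $\rho(z,\bar w)$ converges for $z,w\in\Delta$, and replace $H$ by $H\cap\Delta=\{z\in\Delta:\rho(z,\bar z)=0\}$. The \emph{Segre variety} of $w\in\Delta$ is
\[
\Sigma_w=\{z\in\Delta:\rho(z,\bar w)=0\}.
\]
Put $Z=\{z\in H:\partial\rho(z,\bar z)=0\}$. Then $\Sigma_w\neq\Delta$ for $w\in H\setminus Z$. The set $H\setminus Z$ accumulates at $0$, since otherwise $\rho$ would divide all of its first derivatives.

Let $N\subset\Delta$ be a connected complex manifold or an irreducible variety, and let $r$ be holomorphic on $\Delta\times\Delta$. The identity principle on $N\times\{\bar w:w\in N\}$ gives
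\begin{equation}\label{eq:polar}
r(z,\bar z)=0\ \text{ for all } z\in N
\quad\Longrightarrow\quad
r(z,\bar w)=0\ \text{ for all } z,w\in N .
\end{equation}

\subsection{Levi-flat hypersurfaces}

Let $H^*\supset H\setminus Z$ be the set of points near which $H$ is a real-analytic manifold of dimension $2n-1$. By Cartan's normal form, Levi-flatness means that near each point of $H^*$ we have $H=\{\Im h=0\}$, with $h$ holomorphic and $dh\ne0$. The real level sets of $h$ are the plaques of the \emph{Levi foliation} of $H^*$. A real-valued holomorphic function is locally constant, so a complex hypersurface contained in $H$ coincides with a plaque near each of its points in $H^*$.

\begin{defn}[as in \cite{LM}]
The origin is \emph{Segre-degenerate} if $\Sigma_0=\Delta$. It is \emph{dicritical} if it lies in the closure of infinitely many leaves of the Levi foliation. A curve $\varphi$ is a \emph{support curve} if $\varphi(s)\notin H$ for all small $s\neq0$. We call $H$ \emph{curve-supported} if it has a support curve. It is \emph{curve-supported from two sides} if, for some neighborhood $U$ of $0$, two support curves with the origin removed lie in different components of $U\setminus H$.
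\end{defn}

By a \emph{separatrix} we mean an irreducible germ at $0$ of a complex hypersurface contained in $H$. The relation between leaves and separatrices is standard (compare \cite[Section~6]{L2} and \cite[Section~2]{SS}), but we include the proof.

\begin{lemma}\label{lemma:leaves}
\leavevmode
\begin{enumerate}
\item[(a)] Only finitely many separatrices lie in $Z$.
\item[(b)] If there are infinitely many separatrices, then $0$ is dicritical.
\item[(c)] If $0$ is dicritical, then it is Segre-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If a separatrix $A$ lies in $Z$, then by \eqref{eq:polar} the germ $A\times\{\bar w:w\in A\}$ lies in the germ $\{\rho=0,\ d\rho=0\}\subset\C^{2n}$. The former has pure dimension $2n-2$. The latter has dimension at most $2n-2$, as $\rho$ is irreducible, and it has finitely many components.

(b) Let $A\not\subset Z$ be a separatrix, and select an arc in $A\setminus Z$ that tends to $0$. Along the arc, $A$ is locally a plaque. So a single leaf $L$ contains the arc and a neighborhood of it in $A$, and $0$ is in the closure of $L$. For $b\in L\setminus Z$ we have $L\subset\Sigma_b\neq\Delta$ by \eqref{eq:polar}, so $A$ is a component of the germ of $\Sigma_b$ at $0$. Hence each leaf arises from only finitely many $A$, and (b) follows from (a).

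(c) Suppose $\Sigma_0\neq\Delta$, and let $Y$ be the union of the irreducible components of $\Sigma_0$ that lie in $H$. A leaf with $0$ in its closure lies in $\Sigma_0$ by \eqref{eq:polar}, and hence in $Y$ by the identity principle. It therefore meets $Y\cap H^*\cap B$, where $B\Subset\Delta$ is a fixed ball centered at $0$. This semianalytic set has finitely many components, and each lies in one leaf. So $0$ is not dicritical.
\end{proof}

\section{Support Curves and Dicritical Points} \label{section:dicritical}

We rule out support curves by the following observation.

\begin{lemma}\label{lemma:hurwitz}
Let $g(s,t)$ be holomorphic near $0\in\C^2$, with $g(0,0)=0$ and $g(0,t)\not\equiv0$. Then $g$ has zeros $(s,t)$ arbitrarily close to the origin with $s\neq0$ and $t$ real.
\end{lemma}

\begin{proof}
If $g(s,0)\equiv0$, take $t=0$. Otherwise, Hurwitz's theorem gives zeros $s_t$ of $g(\cdot,t)$ with $s_t\to0$ as $t\to0$. For small real $t\ne0$ we have $g(0,t)\neq0$, so $s_t\ne0$.
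\end{proof}

Next we fit the leaves along an arc into one holomorphic family.

\begin{lemma}\label{lemma:family}
Let $\gamma\colon(\R,0)\to(H,0)$ be a real-analytic arc not contained in $Z$. There is an irreducible $F\in\C\{z,t\}$ with $F(\gamma(t),t)\equiv0$ and $F(z,0)\not\equiv0$ such that, for all small $z,w\in\C^n$ and $t\in\C$,
\begin{equation}\label{eq:family}
F(z,t)=F(w,\bar t)=0\quad\Longrightarrow\quad\rho(z,\bar w)=0 .
\end{equation}
In particular, if $F(z,t)=0$ and $t$ is real, then $z\in H$.
\end{lemma}

\begin{proof}
Extend $\gamma$ holomorphically, and consider the holomorphic function
\[
G(z,t)=\rho\bigl(z,\overline{\gamma(\bar t)}\bigr).
\]
At $(\gamma(t),t)$ with $t$ real, we have $G=0$ and $d_zG=\partial\rho$. Hence $G=0$ and $d_zG\neq0$ at $(\gamma(t),t)$ for all small complex $t\neq0$. Let $F$ be an irreducible factor of $G$ with $F(\gamma(t),t)\equiv0$. Then $d_zF\neq0$ at the same points. Also $F(z,0)\not\equiv0$, as otherwise $F$ would be $t$ times a unit.

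After a linear change of $z=(z',z_n)$, we may take $F$ to be a Weierstrass polynomial in $z_n$. Choose a small polydisc $D=D'\times D_n$ and a small disc $T$, centered at the origin, so that $\gamma(T)\subset D$ and all roots of $F$ over $D'\times T$ lie in $D_n$. Put
\[
X=\{(z,t)\in D\times T:F(z,t)=0\},\qquad W_t=\{z:(z,t)\in X\}.
\]
The variety $X$ is irreducible, since a decomposition would split $F$ into Weierstrass polynomials. Fix a real $t_0\in T\setminus\{0\}$ and let $a=\gamma(t_0)\in H\setminus Z$. We check \eqref{eq:family} near $(a,a,t_0)$ and then apply the identity principle on $X$ twice.

\emph{Step 1: $z,w$ near $a$ and $t$ near $t_0$.} Write $H=\{\Im h=0\}$ near $a$. There $\rho(z,\bar w)$ is a unit times $h(z)-\overline{h(w)}$. The function $c=h\circ\gamma$ is real for real $t$, so $\overline{c(\bar t)}=c(t)$. Thus near $(a,t_0)$ the zero set of $G$, and hence $X$, is the smooth hypersurface $h(z)=c(t)$. For $z\in W_t$ and $w\in W_{\bar t}$ we get $h(z)=c(t)=\overline{h(w)}$, so $\rho(z,\bar w)=0$.

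\emph{Step 2: $z$ near $a$, $t$ near $t_0$, and any $w$.} The vector fields $F_{z_j}\partial_{z_k}-F_{z_k}\partial_{z_j}$ are tangent to $W_t$ and span its tangent spaces near $a$. Apply any finite product of them, possibly empty, to $\rho(z,\bar w)$, and then set $z=\gamma(t)$. The result is an antiholomorphic function of $(w,\bar t)\in D\times T$. By Step~1 it vanishes on $X$ near $(a,t_0)$, so it vanishes on $X$. Therefore, for every $w\in W_{\bar t}$, the restriction of $\rho(\cdot,\bar w)$ to $W_t$ vanishes to infinite order at $\gamma(t)$. It then vanishes on the connected manifold $\{h=c(t)\}$ in a fixed coordinate neighborhood of $a$.

\emph{Step 3: the general case.} Fix $w'\in D'$ and $k\geq1$. Sum $\rho(z,\bar w)^k$ over the points $w=(w',w_n)$ of $W_{\bar t}$, counted with multiplicity. The numbers $\bar w_n$ are the roots of a monic polynomial with coefficients holomorphic in $t$, so the sum is holomorphic in $(z,t)\in D\times T$. By Step~2 it vanishes on $X$ near $(a,t_0)$, so it vanishes on $X$. Finitely many numbers whose power sums all vanish are zero, and \eqref{eq:family} follows.
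\end{proof}

\begin{prop}\label{prop:finite}
If $H$ has only finitely many separatrices, then it is neither Segre-degenerate nor curve-supported at $0$.
\end{prop}

\begin{proof}
The separatrices are nowhere dense in the real hypersurface $H\setminus Z$. By curve selection, there is an arc $\gamma$ in $H$ through $0$ that lies neither in $Z$ nor in any separatrix. Let $F$ be given by Lemma~\ref{lemma:family}.

We claim that $F(0,t)\not\equiv0$. Otherwise, for each small real $t$, the hypersurface $\{F(\cdot,t)=0\}\subset H$ passes through $0$ and so contains a separatrix. One separatrix $A$ occurs for a sequence of distinct $t$ tending to $0$. Fix a small irreducible representative of $A$. By the identity principle, first on $A$ and then in $t$, the function $F$ vanishes on $A\times\C$ near the origin. As $F$ is irreducible, this is its whole zero set. Then $\gamma$ lies in $A$, contrary to its choice.

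For any curve $\varphi$, Lemma~\ref{lemma:hurwitz} now applies to $F(\varphi(s),t)$. It gives arbitrarily small $s\neq0$ with $\varphi(s)\in H$. So there is no support curve.

By the claim and Weierstrass preparation, $F$ is also a unit times a Weierstrass polynomial in $t$, with roots $t_1(z),\dots,t_d(z)$ and $d\geq1$. The resultant
\[
R(z,\bar w)=\prod_{j,k=1}^d\bigl(t_j(z)-\overline{t_k(w)}\bigr)
\]
is holomorphic in $(z,\bar w)$ and vanishes at the origin. Moreover, $R(z,0)$ is a unit times $F(z,0)^d$, so $R(z,0)\not\equiv0$. By \eqref{eq:family}, $\rho$ vanishes wherever $R$ does. Any irreducible factor of $R$ therefore divides $\rho$, and so equals $\rho$ up to a unit. Hence $\rho$ divides $R$, and $\rho(z,0)\not\equiv0$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:finite}, each of (1) and (2) implies that there are infinitely many separatrices. By Lemma~\ref{lemma:leaves}, this implies (4), and (4) implies (1). The implication $(3)\Rightarrow(2)$ is trivial.
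\end{proof}

\section{Support Curves from Two Sides} \label{section:two}

The Levi foliation \emph{extends} near $0$ if its leaves are tangent to a holomorphic $1$-form $\omega$, defined near $0$, such that $\omega\wedge d\omega=0$ and the zero set $S$ of $\omega$ has codimension at least $2$. By Proposition~\ref{prop:finite}, the next statement gives $(1)\Rightarrow(3)$ in this case, and so it completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:foliation}
Suppose that the Levi foliation extends near $0$ and that $H$ has infinitely many separatrices. Then $H$ has a support curve in $\{\rho>0\}\cup\{0\}$ and another in $\{\rho<0\}\cup\{0\}$.
\end{prop}

\begin{proof}
The form $\partial\rho\wedge\omega$ vanishes on $H$. After shrinking $\Delta$ and complexifying, we get
\[
\partial_z\rho(z,\bar w)\wedge\omega(z)=\rho(z,\bar w)\,\eta(z,\bar w)
\]
for a $2$-form $\eta$ with coefficients holomorphic on $\Delta\times\Delta$. Let $\sigma$ be a smooth path in a leaf of $\omega$ in $\Delta\setminus S$. Contracting with $\sigma'$ and using $\omega\neq0$ shows that $\partial_z\rho(\sigma')$ is a continuous multiple of $\rho$. So each of $\rho(\sigma,\bar w)$ and $\rho(\sigma,\bar\sigma)$ solves a homogeneous linear differential equation. Thus $\Sigma_w\setminus S$ is a union of leaves of $\omega$, and $\rho(z,\bar z)$ has constant sign ($+$, $-$, or $0$) on each leaf. If $\Sigma_w\neq\Delta$, then $\Sigma_w\setminus S$ is locally a single plaque of $\omega$. For such $w$ and any open $D\subset\Delta$, we conclude that
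\begin{equation}\label{eq:sign}
\text{$\rho$ has constant sign on $Y\setminus S$ for each irreducible component $Y$ of $\Sigma_w\cap D$.}
\end{equation}
We will find such a $Y$ that contains $0$ and has positive sign. A curve in $Y$ that meets $S$ at most at $0$ is then the first support curve, and replacing $\rho$ by $-\rho$ gives the second.

By Lemma~\ref{lemma:leaves}(a), some separatrix is not contained in $Z$. Take an irreducible representative $A\subset H$ of it and a point $b\in A\setminus Z$. Then $0\in A\subset\Sigma_b\neq\Delta$ by \eqref{eq:polar}. Some other separatrix is not contained in $\Sigma_b$. In it, choose a curve $\varphi$ that meets $\Sigma_b\cup S$ only at $0$.

After a linear change of coordinates, apply Weierstrass preparation to $\rho(z,\bar w)$ at $(z,w)=(0,b)$. We get a polydisc $D=D'\times D_n$ about $0$ such that, for $w$ near $b$, the set $\Sigma_w\cap D$ is defined by a monic polynomial $P_w$ in $z_n$ with all its roots in $D_n$. The polynomial $P_w$ depends continuously on $w$, and $P_b(0,z_n)$ is a power of $z_n$.

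Choose $a\in(A\setminus Z)\cap D$, and points $a_j\to a$ outside $S$ with $\rho(a_j,\bar a_j)>0$. The function $\rho(a,\cdot)$ vanishes at $\bar b$, but not identically. By Hurwitz's theorem, there are $b_j\to b$ with $a_j\in\Sigma_{b_j}$. Let $Y_j$ be an irreducible component of $\Sigma_{b_j}\cap D$ through $a_j$. By \eqref{eq:sign}, $\rho>0$ on $Y_j\setminus S$.

Each $Y_j$ is the zero set of a monic factor $Q_j$ of $P_{b_j}$. The degrees and coefficients of the $Q_j$ are uniformly bounded. So a subsequence converges to a monic polynomial $Q$ of positive degree, whose roots are roots of $P_b$. Hence $Q(0)=0$ and $Q\circ\varphi\not\equiv0$. By Hurwitz's theorem again, some $Y_j$ meets the curve $\varphi$. Since $\rho=0$ along $\varphi$, the meeting point lies in $S$, and so it is the origin. Thus $0\in Y_j$, as required.
\end{proof}

\section{Hypersurfaces without Two-Sided Support} \label{section:examples}

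\begin{proof}[Proof of Proposition~\ref{prop:examples}]
\emph{Levi-flatness.} Where $\Im x\neq0$, we can write $y=\alpha x+\beta x^2$ with unique real $\alpha,\beta$, and use $\alpha,\beta$ as coordinates in place of $y$. With $\delta=\abs{x}^2\Im x$, we have $\Im(y\bar x)=\beta\delta$ and $\Im(y\bar x^2)=-\alpha\delta$. Hence
\begin{equation}\label{eq:ab}
\rho_1=\delta^2(1-\alpha\beta),\qquad \rho_2=\delta^2(\beta^2-\alpha).
\end{equation}
In this region $d\rho_j\neq0$ on $H_j$, and $H_1$ and $H_2$ are foliated, respectively, by the complex hypersurfaces
\[
y=tx+x^2/t\quad(t\in\R\setminus\{0\}),\qquad\qquad y=t^2x+tx^2\quad(t\in\R).
\]
Where $x$ is real, we have
\begin{equation}\label{eq:real}
\rho_1=x^3(\Im y)^2,\qquad \rho_2=x^2(\Im y)^2 .
\end{equation}
So the part of $H_j$ with $x$ real has dimension $2n-2$. It is nowhere dense in $H_j^*$, and $H_j$ is Levi-flat by continuity of the Levi form.

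\emph{Irreducibility and degeneracy.} Treat $\bar x,\bar y$ as independent variables, and put
\[
\ell_1=y\bar x-\bar yx,\qquad \ell_2=y\bar x^2-\bar yx^2,\qquad e=x\bar x(x-\bar x).
\]
Then $-4\rho_1=\ell_1\ell_2+e^2$ and $-4\rho_2=\ell_1^2+e\ell_2$. Over the field $\C(x,\bar x)$, the linear forms $\ell_1,\ell_2$ in $y,\bar y$ are independent. So $\rho_1$ and $\rho_2$ define a hyperbola and a parabola, and are irreducible over that field. Up to constants, the coefficients of $y^2$ and $\bar y^2$ are a power of $\bar x$ and a power of $x$, so they are coprime. By Gauss's lemma, $\rho_1$ and $\rho_2$ are irreducible polynomials.

Both are also weighted homogeneous. Give $y,\bar y$ weight $3$, give $x,\bar x$ weight $2$ for $\rho_1$ and weight $1$ for $\rho_2$, and give any other variables weight $1$. If $\rho_j$ were a product of two nonunit power series, their terms of lowest weight would factor the polynomial $\rho_j$. So $\rho_j$ is irreducible as a power series.

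Suppose a real-analytic germ at $0$ vanishes on $H_j$. Points of $H_j$ with $d\rho_j\neq0$ accumulate at $0$, so the complexified germ vanishes on open pieces of $\{\rho_j=0\}\subset\C^{2n}$ arbitrarily close to the origin. It is therefore a multiple of $\rho_j$. Thus $\rho_j$ generates the ideal of $H_j$ at $0$. This ideal is prime, so the germ of $H_j$ is irreducible. Setting $\bar x=\bar y=0$ makes $\rho_j$ vanish identically, so $0$ is Segre-degenerate.

\emph{The hypersurface $H_1$ has no support curve.} By \eqref{eq:ab} and continuity, $H_1$ contains the set $\{xt^2-yt+x^2=0\}$ for every real $t\ne0$. By \eqref{eq:real}, it does so for $t=0$ as well. Let $\varphi$ be a curve with first two components $x(s),y(s)$. If $x(s)\equiv0$, then $\varphi$ lies in $H_1$. Otherwise, let $m\geq1$ be the smaller of the orders of vanishing of $x(s)$ and $y(s)$, and let $x_m,y_m$ be their coefficients of $s^m$. The holomorphic function
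\[
g(s,t)=s^{-m}\bigl(x(s)t^2-y(s)t+x(s)^2\bigr)
\]
satisfies $g(0,t)=x_mt^2-y_mt$, which vanishes at $t=0$ but not identically. Lemma~\ref{lemma:hurwitz} gives arbitrarily small $s\neq0$ with $\varphi(s)\in H_1$.

\emph{The hypersurface $H_2$ has support curves on one side only.} On the line $(s,is,0,\dots,0)$ we have $\rho_2=\abs{s}^4(1+\Re s\,\Im s)$, so this line is a support curve.

Let $\varphi$ be any support curve. Its first component $x(s)$ is not identically zero, so it takes nonzero real values at arbitrarily small $s$. At those points $\rho_2\geq0$ by \eqref{eq:real}. As $\rho_2\circ\varphi$ has no zeros on a punctured disc, $\varphi$ maps that punctured disc into $\Omega=\{\rho_2>0\}$.

By \eqref{eq:ab}, each of the two sets $\Omega\cap\{\pm\Im x>0\}$ is connected. Their union is dense in $\Omega$, and the point $(1,i,0,\dots,0)\in\Omega$ is in the closure of both. So $\Omega$ is connected. It is also invariant under the weighted dilations $(x,y,z_3,\dots)\mapsto(\lambda x,\lambda^3y,\lambda z_3,\dots)$, $\lambda>0$. It follows that $\Omega\cap B$ is connected for every ball $B$ centered at $0$. Indeed, join two of its points by a path in $\Omega$ and let $\lambda$ decrease from $1$ until the path lies in $B$; the endpoints stay in $\Omega\cap B$ throughout. Given a neighborhood $U$ of $0$, take $B\subset U$. Every support curve meets the connected set $\Omega\cap B\subset U\setminus H_2$, so no two of them lie in different components of $U\setminus H_2$.
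\end{proof}

\begin{remark}
The hypersurface $H_1\subset\C^2$ locates the error in \cite{LM}. The proof of Proposition~3.2 there uses a rank estimate which implies that the Segre varieties of the points of $H\setminus\{0\}$ fill a meagre set. The estimate comes from the model $\Im h=0$, and that model describes $\Sigma_q$ only near $q$. If $q=(x_0,y_0)\neq0$ lies on the parabola $y=tx+x^2/t$ with $t$ real, then $\Sigma_q$ also contains the parabola with parameter $\bar x_0/t$. These second components fill the open set $\{x\neq0\}$.
\end{remark}

\begin{remark}
The results on hulls and holomorphic extension in \cite[Proposition~1.2 and Corollary~1.3]{LM} assume support from two sides. By Theorem~\ref{thm:main}, that assumption holds at every Segre-degenerate point near which the Levi foliation extends. We do not decide here whether their conclusions hold at all Segre-degenerate points.
\end{remark}

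\end{document}
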